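\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\up}{^{\mathrm{up}}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{On the homotopy types of boolean representable\\ simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that every double suspension of a finite complex has the homotopy type of infinitely many boolean representable simplicial complexes, while some single suspensions have the homotopy type of none. The reason is a rigidity theorem: if $\Sq^{2m}\Sq^m$ is nonzero in degree $m+1$, then the number of vertices exceeds the mod 2 Betti number of degree $3m+1$ by at most one. This bound is attained. In dimension 3, the homotopy types are shown to be wedges of spheres and Moore spaces, with arbitrary torsion. From dimension 3 on, shellability is NP-complete and differs from the Cohen-Macaulay property.
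\end{abstract}

\section{Introduction}

Boolean representable simplicial complexes (BRSCs) originate in the work of Izhakian and Rhodes \cite{IR} on independent columns of boolean matrices, and their theory is developed in the book \cite{RS} of Rhodes and Silva. They are to arbitrary finite lattices what matroids are to geometric lattices: a face is obtained by picking one new point at each step of a chain of flats.

The topology of matroids is well understood. They are shellable, hence wedges of spheres up to homotopy \cite{Bj}, and Castillo and Samper \cite{CS} showed that a noncontractible homotopy type contains only finitely many loopless matroids. More flexible classes of complexes tend to behave in the opposite way. For instance, the independence complexes of triangle-free graphs realize precisely the suspensions \cite{Ba}.

Margolis, Rhodes and Silva \cite{MRS} proved that a BRSC has free fundamental group. In dimension 2, they deduced that it is a wedge of spheres up to homotopy, and they gave a polynomial-time criterion for shellability, which there coincides with being sequentially Cohen-Macaulay. The first two results were extended to truncations in \cite{MRS2}, and some partial results on shellability in higher dimensions appear in \cite{MRS3}. The paper \cite{MRS} ends by asking for the homotopy types of BRSCs of dimension at least 3, and for an identification of the shellable and the sequentially Cohen-Macaulay ones.

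We show that BRSCs exhibit both of the behaviours above. Every double suspension is realized by infinitely many BRSCs, so there is no restriction on their stable homotopy types, up to shift. On the other hand, our main theorem states that, for a BRSC $\cH$ with $n$ vertices and $m\geq 1$,
$$\Sq^{2m}\Sq^m\neq 0\ \text{ on }H^{m+1}(\cH;\mathbb{F}_2)\qquad\Longrightarrow\qquad n\leq 1+\dim H^{3m+1}(\cH;\mathbb{F}_2).$$
A homotopy type on which this operation is nonzero therefore contains only finitely many BRSCs, and it may contain none. Thus $\Sigma\RP^4$ is not the homotopy type of a BRSC, although a suitable wedge of copies of $\Sigma\RP^4$ and $S^2$ is. We do not obtain a list of all the homotopy types that occur, but these results show that such a list must keep track of the multiplicities of wedge summands.

Section 2 fixes notation and Section 3 contains the realization theorems. In Section 4 we show that cup products of classes of different degrees in the lattice of flats reappear $n-1$ times in the cohomology of the complex. The rigidity theorem is deduced in Section 5.

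The next two sections deal with dimension 3. In Section 6 we show that the homotopy type is then a wedge of spheres and Moore spaces, and that every simply connected 3-complex occurs up to adding 3-spheres. In Section 7 we prove that shellability is NP-complete, that the Cohen-Macaulay property depends on the field, and that its homotopy version is undecidable. We also answer negatively two questions of \cite{MRS,MRS3} on the preservation of shellability. One of the examples shows that \cite[Theorem 6.1]{MRS} fails in dimension 3. (Statements of \cite{MRS} are numbered as in the arXiv version.)

\section{Preliminaries}

A {\em complex} on a finite set $V$ is a nonempty family of subsets of $V$, the {\em faces}, closed under taking subsets. The elements of $V$ need not all be vertices. We use the same symbol for a complex and its geometric realization. We write $X+v=X\cup\{v\}$, $X-v=X\setminus\{v\}$ and $xy\ldots z=\{x,y,\ldots,z\}$. The complex of all subsets of $V$ with at most $k$ elements is $P_{\leq k}(V)$. The symbols $*$, $\Sigma$, $\sd$ and $\lk$ stand for join, suspension, barycentric subdivision and link. A complex of dimension $d$ on $V$ is {\em simple} if it contains $P_{\leq2}(V)$, and {\em paving} if it contains $P_{\leq d}(V)$.

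Let $\cF\subseteq 2^V$ contain $\emptyset$ and $V$ and be closed under intersection. We denote by $\Tr(\cF)$ the complex of all sets $x_1\ldots x_k$ such that $x_i\in F_i\setminus F_{i-1}$ for some chain $F_0\subset\ldots\subset F_k$ in $\cF$. A {\em BRSC} is a complex of this form. It is represented by the boolean matrix whose rows are the characteristic vectors of the sets $V\setminus F$, for $F\in\cF$.

A set $F\subseteq V$ is a {\em flat} of $\cH$ if $X+p\in\cH$ whenever $X\in\cH$, $X\subseteq F$ and $p\in V\setminus F$. The flats form a lattice $\Fl\cH$, and $\overline X$ denotes the smallest flat containing $X$. The order complex of $\Fl\cH\setminus\{\emptyset,V\}$ is denoted by $\Ord(\Fl\cH)$. If $\cH=\Tr(\cF)$, then $\cF\subseteq\Fl\cH$ and $\cH=\Tr(\Fl\cH)$ \cite[Chapter 5]{RS}. In particular, each nonempty face $X$ has an element $u\notin\overline{X-u}$. Two distinct vertices of a BRSC are nonadjacent if and only if they have the same closure, and $\overline p=\{q\in V\mid\overline q=\overline p\}$ \cite[Section 2]{MRS}. Hence $\overline p\neq V$ for all $p\in V$ if $\dim\cH\geq1$.

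Our examples use the {\em up operator} of \cite{MRS3}. For a complex $J$ on $V$, let
$$J\up=J\cup\{X+v\mid X\in J,\ v\in V\}=\Tr(J\cup\{V\}).$$
This is a BRSC, and it is simple if $P_{\leq1}(V)\subseteq J$. If $\Gamma\subseteq J$ is a subcomplex and $h\notin V$, the definition gives
\begin{equation}\label{add}
(J\cup h*\Gamma)\up=J\up\cup h*(J\cup\Gamma\up),
\end{equation}
where the operator is taken on $V+h$ on the left and on $V$ on the right. The case $\Gamma=\{\emptyset\}$, considered in \cite{MRS3}, shows that if $P_{\leq1}(V)\subseteq J$ and $g\notin V$, then
$$J^+=J\up\cup g*J$$
is a simple BRSC in which the link of $g$ is $J$.

We use the following standard facts (see \cite{Bj2,Hat}).
\begin{itemize}
\item[(T1)] Let $A,B$ be connected complexes such that $C=A\cap B$ has a vertex and the inclusion $C\to A$ is null-homotopic. Then $A\cup B\simeq A\vee(B\cup c*C)$, where $c$ is a new vertex. If $B$ is contractible, then $A\cup B\simeq A\vee\Sigma C$.
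\item[(T2)] Choosing a vertex in each nonempty face of $B$ defines a simplicial map $\sd B\to B$ homotopic to the identity.
\item[(T3)] Let $B_1$ be a subcomplex of $B$ and let $B_2\subseteq\sd B$ be the order complex of $B\setminus B_1$. The cup product of a class vanishing on $B_1$ and a class vanishing on $B_2$ is zero. (The space $B$ is covered by two open sets which deformation retract onto $B_1$ and $B_2$.)
\end{itemize}

A {\em shelling} of a pure complex is an ordering of its facets in which each facet after the first meets the union of its predecessors in a pure complex of codimension 1. A pure complex is {\em Cohen-Macaulay} over $\kk$ (a field or $\Z$) if the link of each face, including $\emptyset$, has no reduced homology over $\kk$ below its dimension. For pure complexes this is the same as being sequentially Cohen-Macaulay. The complex is {\em homotopy Cohen-Macaulay} if every link of dimension $e$ is $(e-1)$-connected. Shellability implies the other two properties, and all three pass to links \cite{Bj2}.

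\section{The realization of suspensions}

\begin{theorem}\label{double}
Let $L$ be a complex of dimension $e\geq0$. For every sufficiently large $n$, there exists a simple BRSC of dimension $e+3$ with $n$ vertices which is homotopy equivalent to $\Sigma^2L$.
\end{theorem}

\begin{proof}
View $L$ as a complex on a set $U$ with $n-3\geq e+3$ elements, and take new points $c,v$. Consider the cone $B=c*P_{\leq e+2}(U)$. On $U+c$ we have $L\up\subseteq B$, and $B\up=c*P_{\leq e+3}(U)$ is also a cone. Let $J=B\cup v*L$, so that $J\simeq\Sigma L$. By (\ref{add}), the complex $J\up=B\up\cup v*B$ is contractible. Hence $J^+\simeq\Sigma J\simeq\Sigma^2L$ by (T1).
\end{proof}

Single suspensions can be realized with multiplicity.

\begin{theorem}\label{mult}
Let $A$ be a connected complex of dimension $\geq1$ with $n$ nonempty faces. Then the BRSC $(\sd A)\up$, which has $n$ vertices, is homotopy equivalent to a wedge of $n-1$ copies of $\Sigma A$ and some $2$-spheres.
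\end{theorem}

\begin{proof}
Let $J=\sd A$, with vertices $v_1,\ldots,v_n$. Then $J\up$ is the union of the cones $C_i=\{X\mid X-v_i\in J\}$, each of which contains $J$. We show by induction that $Y_j=C_1\cup\ldots\cup C_j$ is homotopy equivalent to a wedge of $j-1$ copies of $\Sigma A$ and some 2-spheres. This is clear for $j=1$.

Let $i<j$. A set $X\notin J$ lies in $C_i\cap C_j$ exactly when $v_iv_j$ is the only incomparable pair in $X$. Thus $C_j\cap Y_{j-1}$ is obtained from $J$ by attaching, for each $i<j$ with $v_i,v_j$ incomparable, the complex $2^{v_iv_j}*Q_i$ along $\{\emptyset,v_i,v_j\}*Q_i$. Here $Q_i$ is the order complex of the nonempty faces of $A$ comparable with both $v_i$ and $v_j$.

If $v_i\cap v_j\neq\emptyset$, then $Q_i$ is a cone with apex $v_i\cap v_j$. Otherwise, $Q_i$ is either a cone with apex $v_i\cup v_j$ or equal to $\{\emptyset\}$. When $Q_i$ is a cone the attachment does not change the homotopy type, and when $Q_i=\{\emptyset\}$ it adds an edge. So $C_j\cap Y_{j-1}$ is, up to homotopy, a wedge of $J$ and some circles. Its inclusion in $Y_{j-1}$ is null-homotopic, because $J\subseteq C_1$ and $Y_{j-1}$ is simply connected. Now (T1) completes the induction.
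\end{proof}

The next result will show that the hypothesis of the rigidity theorem is needed.

\begin{theorem}\label{cones}
Let $D_1,D_2$ be complexes of dimension $\geq0$ and let $A$ be the mapping cone of a map $f:\Sigma D_2\to\Sigma D_1$. Then $\Sigma A$ is a wedge summand of a homotopy type containing infinitely many simple BRSCs.
\end{theorem}

\begin{proof}
Let $S_i=u_i*D_i\cup w_i*D_i$ be the suspension of $D_i$. Triangulating a mapping cylinder, we get a complex $L$, with vertex set $W$, containing $S_1$ and $S_2$ as disjoint subcomplexes, such that $S_1\to L$ is a homotopy equivalence and $S_2\to L$ represents $f$. Subdivide $L$ barycentrically twice, relative to $S=S_1\cup S_2$. Then $S$ is an induced subcomplex and, for each vertex $z$ outside $S$, the faces $X\in S$ with $X+z\in L$ are the subsets of a single face.

Consequently, $L\cap D_i\up$ is the union of $S_i$, some isolated vertices, and some simplices $X_z+z$, with $\emptyset\neq X_z\in D_i$ and distinct vertices $z$ outside $S$. Let $T_i$ be the union of these simplices, the cone $w_i*D_i$, and one edge joining $u_i$ to $D_i$. The complexes $T_1,T_2$ are disjoint and contractible. By adding edges, we extend their union to a contractible subcomplex $T\subseteq L$ containing every vertex. Since $T\cap S_i$ is contractible,
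$$L\cap(T\cup D_i\up)=T\cup S_i$$
deformation retracts onto $S_i$.

Take a new vertex $c$ and put $J=L\cup c*T$ and $\Gamma_i=c*D_i$. Then
$$\Lambda_i:=J\cup\Gamma_i\up=L\cup c*(T\cup D_i\up)\simeq L/S_i.$$
Thus $\Lambda_1$ is contractible and $\Lambda_2\simeq A$. Define $J_1=J\cup h_1*\Gamma_2$ and $J_t=J_{t-1}\cup h_t*\Gamma_1$ for $t\geq2$, with new vertices $h_t$. Since $\Lambda_2$ lies in the closed star of $c$ in $J\up$, it follows from (\ref{add}) and (T1) that $J_1\up\simeq J\up\vee\Sigma A$. For $t\geq2$, the complex $J_t\up$ arises from $J_{t-1}\up$ by attaching a cone over
$$\Lambda_1\cup h_1*(\Gamma_1\cup\Gamma_2)\cup h_2*\Gamma_1\cup\ldots\cup h_{t-1}*\Gamma_1.$$
This complex is contractible, as $\Gamma_1$ and $\Gamma_1\cup\Gamma_2$ are cones. Hence all the $J_t\up$ are homotopy equivalent.
\end{proof}

\section{Cup products and the lattice of flats}

Let $A$ be a complex on $V$. For $X\in A\up\setminus A$, write
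$$s_A(X)=\{u\in X\mid X-u\in A\}.$$
This set is nonempty, and $X\subseteq Y$ implies $s_A(Y)\subseteq s_A(X)$ for $X,Y\in A\up\setminus A$. Throughout this section, cohomology has coefficients in a field.

\begin{lemma}\label{prod}
Let $A\subseteq B\subseteq A\up$ be complexes. Let $\alpha\in H^i(B)$ and $\beta\in H^j(B)$ with $0<i<j$. If $\alpha$ vanishes on $A$, then $\alpha\beta=0$.
\end{lemma}

\begin{proof}
The family
$$B_1=A\cup\{X\in B\setminus A\mid |s_A(X)|\geq i+2\}$$
is a subcomplex with the same $i$-skeleton as $A$. Hence $H^i(B_1)\to H^i(A)$ is injective and $\alpha$ vanishes on $B_1$.

Apply (T2), choosing a vertex of $s_A(X)$ whenever $X\notin A$. A chain $X_0\subset\ldots\subset X_k$ in $B\setminus B_1$ is sent into $s_A(X_0)$, which has at most $i+1$ elements. So the inclusion in $B$ of the order complex $B_2$ of $B\setminus B_1$ is homotopic to a map into the $i$-skeleton. Thus $\beta$ vanishes on $B_2$, and (T3) applies.
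\end{proof}

From now until the end of Section 5, $\cH$ is a BRSC of dimension $\geq1$ on a set $V$ with $n$ elements. We define
$$N=\{X\subseteq V\mid\overline X\neq V\},\qquad K=\cH\cap N.$$
Quillen's fiber lemma \cite{Bj2}, applied to $X\mapsto\overline X$, gives $N\simeq\Ord(\Fl\cH)$. For a nonempty flat $F$, let
$$\cH_F=\cH\cap2^F,\qquad K_F=\{X\in\cH_F\mid\overline X\neq F\}.$$
Then $K_F\subseteq\cH_F\subseteq K_F\up$ and $K_V=K$. Finally, for $v\in V$, let
$$S_v=\{X\mid X+v\in N\},\qquad E_v=N\cap S_v\up,\qquad T_v=\{X\mid X+v\in N\up\}.$$
Both $S_v$ and $T_v$ are cones with apex $v$, and $S_v\subseteq E_v\subseteq N\subseteq T_v\subseteq N\up$.

The proof of the next lemma uses least elements of flats and of their complements, as in the theory of broken circuit complexes \cite{BZ}.

\begin{lemma}\label{null}
The following statements hold:
\begin{itemize}
\item[(i)] the inclusion $K_F\to\cH_F$ is null-homotopic for every nonempty flat $F$;
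\item[(ii)] the inclusion $K\to\cH\cap T_v$ is null-homotopic for every $v\in V$;
\item[(iii)] the restriction $H^*(N)\to H^*(K)$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Order $F$ totally, with least element $v$. For $X\in K_F$, let $u(X)=\min(F\setminus\overline X)$, so that $u(\emptyset)=v$. If $X\subseteq Y$, then $u(X)\leq u(Y)$, hence $u(X)\in\overline Y+u(Y)$. Given a chain $X_0\subset\ldots\subset X_k$ in $K_F$, put
$$Z_k=X_0\cup\{u(X_0),\ldots,u(X_k)\}.$$
Then
\begin{equation}\label{inside}
Z_k+v\subseteq\overline{X_k}+u(X_k).
\end{equation}
We claim that $Z_k\in\cH_F$. For $k=0$ this holds because $\overline{X_0}$ is a flat. For $k>0$, either $u(X_k)=u(X_{k-1})$ and $Z_k=Z_{k-1}$, or $Z_{k-1}$ lies in the flat $\overline{X_k}$, which omits $u(X_k)$. The claim follows by induction.

Triangulate $\sd K_F\times[0,1]$ by the simplices
$$\{(X_0,0),\ldots,(X_i,0),(X_i,1),\ldots,(X_k,1)\}$$
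arising from chains of nonempty faces. By the claim for $X_i\subset\ldots\subset X_k$, the rule $(X,0)\mapsto\min X$, $(X,1)\mapsto u(X)$ defines a simplicial map into $\cH_F$. By (T2), the inclusion is therefore homotopic to $u$. The claim for chains starting at $\emptyset$ shows that $u$ is contiguous to the constant map $v$.

(ii) If $F=V$, then (\ref{inside}) shows that both homotopies take place in $T_v$.

(iii) Order $V$ totally. Along a chain of nonempty faces of $N$, each new value of $\min\overline X$ lies outside the preceding closures. Hence $X\mapsto\min\overline X$ is a simplicial map $\sd N\to K$. As a map into $N$, it is contiguous to $X\mapsto\min X$, and so it is homotopic to the identity.
\end{proof}

We now transfer cochains from $N$ to $\cH$. The sets
$$U_v=\{X\in N\up\setminus N\mid s_N(X)=\{v\}\}\qquad(v\in V)$$
are pairwise disjoint and closed upwards in $N\up$, and $Y\mapsto Y+v$ is an isomorphism of posets from $N\setminus E_v$ onto $U_v$. For an alternating cochain $f\in C^j(N,E_v)$, let $\lambda_vf\in C^{j+1}(N\up)$ be the cochain supported on $U_v$ and given there by
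$$(\lambda_vf)(v,w_0,\ldots,w_j)=f(w_0,\ldots,w_j).$$
Since $U_v$ is closed upwards, we have $\delta\lambda_v=-\lambda_v\delta$. If $Y\in N\setminus E_v$, then $v\notin\overline Y$, so $Y+v\in\cH$ if and only if $Y\in K$. Thus the same formula defines a map $\lambda_v:C^j(K,K\cap E_v)\to C^{j+1}(\cH)$, which also anticommutes with $\delta$.

\begin{lemma}\label{indep}
Let $j\geq1$ and let $f_v\in C^j(N,E_v)$ be a cocycle for each $v\in V$. If $\sum_v\lambda_vf_v$ restricts to a coboundary on $\cH$, then all the $f_v$ represent the same class in $H^j(N)$.
\end{lemma}

\begin{proof}
Let $\xi=\sum_w\lambda_wf_w$ and write $\xi=\delta b$ on $\cH$. Fix $v\in V$. On the cone $T_v$ we have $\xi=\delta\eta$, where
$$\eta(w_0,\ldots,w_j)=\xi(v,w_0,\ldots,w_j).$$
If $Y\in N$, then $Y+v$ belongs to no $U_w$ with $w\neq v$. Hence $\eta=f_v$ on $N$. Now $b-\eta$ is a cocycle on $\cH\cap T_v$, so it restricts to a coboundary on $K$ by Lemma \ref{null}(ii). Thus $[f_v|_K]=[b|_K]$ does not depend on $v$, and we apply Lemma \ref{null}(iii).
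\end{proof}

\begin{theorem}\label{copies}
Let $\cH$ be a BRSC of dimension $\geq1$ with $n$ vertices. Let $R^j\subseteq H^j(\Ord(\Fl\cH))$ be spanned by the products $\alpha\beta$ with $0<\deg\alpha<\deg\beta$. Then
$$\dim H^{j+1}(\cH)\geq(n-1)\dim R^j.$$
\end{theorem}

\begin{proof}
View $R^j$ inside $H^j(N)$. Classes of positive degree vanish on the cone $S_v$. By Lemma \ref{prod} for $S_v\subseteq E_v$, the classes in $R^j$ vanish on $E_v$. Hence we may represent them, linearly, by cocycles in $C^j(N,E_v)$. Applying $\lambda_v$, summing over $v$ and restricting to $\cH$, we get a linear map $(R^j)^V\to H^{j+1}(\cH)$. By Lemma \ref{indep}, its kernel is contained in the diagonal.
\end{proof}

\section{The rigidity theorem}

In this section, the coefficients are in $\mathbb{F}_2$. For a class $x$ of degree $m+1\geq2$, write
$$\Phi x=\Sq^mx.$$
Then $\Phi^rx$ has degree $2^rm+1$, and $\Phi^2x=\Sq^{2m}\Sq^mx$. On a suspension we have $\Phi(\Sigma y)=\Sigma(y^2)$, so $\Phi$ vanishes on double suspensions.

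We need the following fiber theorem of Bj\"orner, Wachs and Welker \cite[Theorem 2.5]{BWW}, in which posets stand for their order complexes. Let $\varphi:P\to Q$ be a map of finite posets with $Q$ connected. Assume that, for all $q\in Q$, the fiber $\varphi^{-1}(Q_{\leq q})$ is nonempty and the inclusion of $\varphi^{-1}(Q_{<q})$ in it is null-homotopic. Then
\begin{equation}\label{fiber}
P\simeq Q\vee\bigvee_{q\in Q}\varphi^{-1}(Q_{\leq q})*Q_{>q}.
\end{equation}

\begin{lemma}\label{powers}
Let $m\geq1$ and $j\geq3$. If $y^j\neq0$ for some $y\in H^m(K)$, then $a^j\neq0$ for some $a\in H^m(\Ord(\Fl\cH))$.
\end{lemma}

\begin{proof}
Consider the map $X\mapsto\overline X$ from $K\setminus\{\emptyset\}$ to $Q=\Fl\cH\setminus\{\emptyset,V\}$. By Lemma \ref{null}(i), we may apply (\ref{fiber}) over each connected component of $Q$. So it suffices to show that cubes of classes of degree $m$ vanish in each summand $\cH_F*Q_{>F}$. If $Q_{>F}$ is nonempty, this join is homotopy equivalent to a suspension. Otherwise the summand is $\cH_F$. In that case a class $z$ of degree $m$ vanishes on $K_F$ by Lemma \ref{null}(i), and so $z\cdot z^2=0$ by Lemma \ref{prod}.
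\end{proof}

We are now ready for the main result.

\begin{theorem}\label{rigid}
Let $\cH$ be a BRSC with $n$ vertices. Assume that $\Phi^r$ is nonzero on $H^{m+1}(\cH)$, where $m\geq1$ and $r\geq2$. Then:
\begin{itemize}
\item[(i)] there exists $a\in H^m(\Ord(\Fl\cH))$ with $a^{2^r-1}\neq0$;
\item[(ii)] $n\leq1+\dim H^{3m+1}(\cH)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix a total order on $V$. It induces a cyclic order, so that each face may be viewed as a polygon. If $x$ is a cocycle of degree $k\geq2$, then $\Phi[x]$ is represented by Steenrod's cocycle $x\smile_1x$ \cite{St}, which we denote by $\Phi x$. For $v_0<\ldots<v_{2k-1}$, it is given by
\begin{equation}\label{cupone}
(\Phi x)(v_0\ldots v_{2k-1})=\sum_{i=0}^{k-1}x(v_0\ldots v_iv_{i+k}\ldots v_{2k-1})\,x(v_i\ldots v_{i+k}).
\end{equation}
In other words, we sum over the $k$ diameters of the $2k$-gon the product of the values of $x$ on the two halves.

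Suppose that the cocycle $x$ vanishes on $K$. Then so does $\Phi x$. For $v\in V$, define a cochain $x_v\in C^{k-1}(K)$ by
$$x_v(Y)=\begin{cases}x(Y+v)&\text{if }v\notin\overline Y,\\ 0&\text{otherwise.}\end{cases}$$
It vanishes on $K\cap S_v$. We multiply cochains carrying the index $v$ by the Alexander--Whitney formula for the order obtained by cutting the cyclic order at $v$. We claim that
\begin{equation}\label{local}
\delta x_v=0\qquad\text{and}\qquad(\Phi x)_v=x_v^2.
\end{equation}
Indeed, all these cochains vanish on $K\cap S_v$. Let $Y\in K\setminus S_v$. Then $v\notin\overline Y$ and $Y+v\in\cH$, and the first equality follows from $0=\delta x(Y+v)=x(Y)+\delta x_v(Y)$. For the second, note that a half of the polygon $Y+v$ which omits $v$ belongs to $K$. So only the diameter through $v$ contributes to (\ref{cupone}). After deleting $v$, its two halves are the front and back faces of $Y$. This proves (\ref{local}).

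Now take a cocycle $x$ of degree $m+1$ with $\Phi^r[x]\neq0$, and let $q=2^r\geq4$. By Lemma \ref{null}(i), we may assume that $x$ vanishes on $K$. Iterating (\ref{local}), we get $(\Phi^rx)_v=x_v^q$. Next we note that
\begin{equation}\label{support}
\text{the cochain $x_v^j$ vanishes on $K\cap E_v$ for every $j\geq3$.}
\end{equation}
Indeed, let $Y\in K$ have dimension $jm$ and let $Y-u\in S_v$. The front and back $m$-faces of $Y$ are disjoint, so one of them omits $u$ and belongs to $S_v$.

We deduce that
\begin{equation}\label{sum}
\Phi^rx=\sum_{v\in V}\lambda_v(x_v^q).
\end{equation}
Both sides vanish on $K$. Let $X\in\cH\setminus K$ and choose $v\in s_N(X)$. The left hand side takes the value $x_v^q(X-v)$ at $X$. If $X\in U_v$, so does the right hand side. Otherwise $X$ lies in no $U_w$ and $X-v\in E_v$, so both sides vanish by (\ref{support}).

Since $\Phi^r[x]\neq0$, it follows from (\ref{sum}) that
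\begin{equation}\label{nonzero}
[x_v^q]\neq0\ \text{ in }H^{qm}(K,K\cap E_v)
\end{equation}
for some $v\in V$. Suppose that $x_v^{q-1}=\delta b$ for a cochain $b$ on $K$. By (\ref{support}), the restriction of $b$ to $K\cap E_v$ is a cocycle, and its degree is $(q-1)m-1>m$. Apply Lemma \ref{prod} to $K\cap S_v\subseteq K\cap E_v$. We get a cochain $e$ such that $bx_v=\delta e$ on $K\cap E_v$. Extend $e$ by zero to $K$. Then $bx_v+\delta e$ vanishes on $K\cap E_v$ and has coboundary $x_v^q$, contradicting (\ref{nonzero}). Therefore $[x_v]^{q-1}\neq0$ in $H^*(K)$, and Lemma \ref{powers} gives (i).

(ii) By part (i), the product $a\cdot a^2$ is a nonzero element of $R^{3m}$. Now use Theorem \ref{copies}.
\end{proof}

\begin{corollary}\label{cor}
The following statements hold:
\begin{itemize}
\item[(i)] a homotopy type on which $\Phi^2\neq0$ contains only finitely many BRSCs, up to isomorphism;
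\item[(ii)] for $k\geq4$, no BRSC is homotopy equivalent to $\Sigma\RP^k$, $\Sigma\mathbb{C}P^k$ or $\Sigma\mathbb{H}P^k$;
\item[(iii)] for $k\geq8$, no BRSC is homotopy equivalent to the wedge of $\Sigma\RP^k$ with any family of spheres.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The number of vertices is bounded by Theorem \ref{rigid}(ii).

(ii) Take $m=1,2,4$, respectively. Then $\Phi^2\neq0$ in degree $m+1$ and $\dim H^{3m+1}=1$. So the complex would have at most two vertices.

(iii) Suppose that $\cH$ is such a complex. Theorem \ref{rigid}(i) with $r=3$ gives $a\in H^1(N)$ with $a^7\neq0$. By Lemma \ref{prod}, we may represent $a^3$ by cocycles $f_v\in C^3(N,E_v)$. Let $f'_v\in C^4(N,E_v)$ represent $\Sq^1[f_v]$. In $H^4(N)$, it represents $\Sq^1(a^3)=a^4\neq0$. By Lemma \ref{indep}, any $n-1$ of the classes $[\lambda_vf'_v]\in H^5(\cH)$ are linearly independent. Since $\lambda_v$ is defined over $\Z$, it commutes with the Bockstein $\Sq^1$. Thus $\Sq^1:H^4(\cH)\to H^5(\cH)$ has rank at least $n-1$. But this rank is 1, so again $n\leq2$, which is absurd.
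\end{proof}

Hence the two suspensions in Theorem \ref{double} cannot be reduced to one. Theorem \ref{rigid} is also sharp in two respects. By Theorem \ref{mult}, equality holds in part (ii), with $m=1$, for $(\sd A)\up$ and every triangulation $A$ of $\RP^4$. Moreover, the condition $r\geq2$ cannot be dropped: Theorem \ref{cones} for $A=\RP^2$ gives a homotopy type with $\Phi\neq0$ which contains infinitely many simple BRSCs.

\section{The homotopy type in dimension 3}

The {\em graph of flats} of a BRSC $\cH$ on $V$ joins distinct vertices $p,q$ when $\overline{pq}\neq V$. Call one of its connected components {\em essential} if its vertex set contains an edge of $\cH$. By \cite[Lemma 3.1 and Theorem 3.3]{MRS}, a BRSC of dimension $\geq2$ is connected and has free fundamental group. The rank formula given there shows that this group is trivial if there is exactly one essential component and at most one other component.

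We first show that the fundamental group can be split off in every dimension.

\begin{proposition}\label{split}
A BRSC of dimension $d\geq2$ is homotopy equivalent to a wedge of circles and a simply connected complex of dimension $\leq d$.
\end{proposition}

\begin{proof}
Let $C_1,\ldots,C_s$ be the essential components of the graph of flats of $\cH$. Let $\cF_i$ consist of $V$ and the flats contained in $C_i$, and let $\cH_i=\Tr(\cF_i)\subseteq\cH$. A face of $\cH_i$ has at most one vertex outside $C_i$, and every proper flat lies in a single component. Hence each face of $\cH$ of dimension $\geq2$ belongs to exactly one $\cH_i$.

The vertices of $C_i$ do not all have the same closure, so some edge $pq$ of $C_i$ satisfies $\overline p\neq\overline q$. Then $pq\in\cH$ and $\overline{pq}\neq V$, whence $\dim\cH_i\geq2$. Since $\cF_i\subseteq\Fl\cH_i$, the set $C_i$ lies in a single component of the graph of flats of $\cH_i$. So does $V\setminus C_i$, whose elements are pairwise nonadjacent in $\cH_i$ and thus have a common proper closure there. Therefore $\cH_i$ is simply connected.

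Let $G$ and $G_i$ be the 1-skeleta of $\cH$ and $\cH_i$. Applying (T1) $s$ times, we get
$$\cH\simeq Y\vee\cH_1\vee\ldots\vee\cH_s,\qquad\text{where }Y=G\cup c_1*G_1\cup\ldots\cup c_s*G_s.$$
The complex $Y$ has dimension 2 and $\pi_1(Y)\cong\pi_1(\cH)$ is free. By \cite[Proposition 3.3]{Wa}, such a complex is homotopy equivalent to a wedge of circles and 2-spheres.
\end{proof}

The next construction is also used in Section 7. Let $L$ be a connected pure flag complex of dimension 2 with vertex set $W$. Choose a spanning tree $T$ of its graph. Let $G$ be the graph on $W$ formed by the edges of $T$ and the pairs which are {\em not} edges of $L$. We define
$$J_L=L\cup c*G,\qquad\cB(L)=J_L^+.$$

\begin{lemma}\label{dense}
With this notation:
\begin{itemize}
\item[(i)] $J_L$ is pure of dimension $2$ and homotopy equivalent to $L$;
\item[(ii)] $J_L\up$ is pure of dimension $3$ and shellable;
\item[(iii)] $\cB(L)$ is a pure paving BRSC of dimension $3$, homotopy equivalent to a wedge of $\Sigma L$ and some $3$-spheres.
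\end{itemize}
\end{lemma}

\begin{proof}
(i) The cone $c*G$ is pure of dimension 2 and meets $L$ in the tree $T$.

(ii) Purity follows from (i). Since $L$ is flag, every 3-subset of $W$ either belongs to $L$ or contains an edge of $G$. Hence $J_L\up$ contains $c*P_{\leq3}(W)$. Shell this cone first, and then add the remaining facets in any order. The whole boundary of each of them is already present.

(iii) The graph of $J_L$ is complete and $J_L\up$ contains every 3-subset of $W+c$, so $\cB(L)$ is paving. It is pure by (i) and (ii). By (ii), $J_L\up$ is homotopy equivalent to a wedge of 3-spheres. The inclusion of the 2-complex $J_L$ in it is thus null-homotopic, and (T1) applies.
\end{proof}

Recall that the Moore space $M(\Z/k,2)$ is obtained by attaching a 3-cell to $S^2$ by a map of degree $k$.

\begin{theorem}\label{three}
The following statements hold:
\begin{itemize}
\item[(i)] every BRSC of dimension $3$ is homotopy equivalent to a wedge of spheres of dimensions $1,2,3$ and Moore spaces $M(\Z/k,2)$, so its homotopy type is determined by its integral homology;
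\item[(ii)] for every simply connected complex $X$ of dimension $\leq3$, some pure paving BRSC of dimension $3$ is homotopy equivalent to a wedge of $X$ and $3$-spheres.
\end{itemize}
\end{theorem}

\begin{proof}
A simply connected complex of dimension $\leq3$ is homotopy equivalent to a wedge of 2-spheres, 3-spheres and spaces $M(\Z/k,2)$ \cite[Section 4.C]{Hat}. Together with Proposition \ref{split}, this gives (i). Such a wedge is the suspension of a connected complex $L$ of dimension $\leq2$. Attaching a triangle along each edge and subdividing barycentrically, we may assume that $L$ is pure of dimension 2 and flag. Now (ii) follows from Lemma \ref{dense}(iii).
\end{proof}

\section{Shellability and the Cohen-Macaulay property in dimension 3}

\begin{lemma}\label{transfer}
Let $D$ be a pure shellable complex of dimension $3$, let $J\subseteq D$ be pure of dimension $2$, and let $g$ be a new vertex. Then $D\cup g*J$ is shellable (respectively Cohen-Macaulay over $\kk$, homotopy Cohen-Macaulay) if and only if $J$ is.
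\end{lemma}

\begin{proof}
The direct implications hold because $J$ is the link of $g$. Conversely, if $F_1,\ldots,F_t$ is a shelling of $J$, then any shelling of $D$ followed by $F_1+g,\ldots,F_t+g$ is a shelling of $D\cup g*J$.

For the other two properties, note that the link of a face not in $J$ is a link of $D$ or of $J$. The link of $X\in J$ is $\lk_D X\cup g*\lk_J X$, of dimension $e=3-|X|$. We may assume that $e\geq1$. Since $\lk_D X$ is $(e-1)$-connected and $\lk_J X$ has dimension $e-1$, this link is homotopy equivalent to $\lk_D X\vee\Sigma\lk_J X$ by (T1). The claims follow.
\end{proof}

Call a complex {\em admissible} if it is connected, pure of dimension 2, and has connected vertex links. By a theorem of Hachimori \cite[Theorem 8]{Hac}, if $A$ is admissible, then $\sd^2A$ is shellable if and only if $A$ becomes collapsible after the removal of some $\tilde\chi(A)$ triangles. Here $\tilde\chi$ is the reduced Euler characteristic.

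\begin{theorem}\label{shell}
Let $A$ be admissible and let $L=\sd^2A$. Then:
\begin{itemize}
\item[(i)] $\cB(L)$ is Cohen-Macaulay over $\kk$ if and only if $H_1(A;\kk)=0$;
\item[(ii)] $\cB(L)$ is homotopy Cohen-Macaulay if and only if $A$ is simply connected;
\item[(iii)] $\cB(L)$ is shellable if and only if $L$ is shellable.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{dense} and \ref{transfer}, we may replace $\cB(L)$ by $J=J_L$ throughout.

The link of $c$ in $J$ is the connected graph $G$. The link of $w\in W$ is the union of the connected graph $\lk_L w$ and a star centered at $c$, and these meet at the neighbours of $w$ in $T$. So $J$ has connected vertex links. Since $J\simeq A$, we get (i) and (ii).

Assume that $L$ is shellable. Continue a shelling of $L$ with the triangles $e+c$, where $e$ runs over the edges of $T$ in an order whose initial segments are connected. Then add the triangles $e+c$ for the remaining edges of $G$. The result is a shelling of $J$.

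Conversely, fix a shelling of $J$. Let $R$ be the set of triangles whose whole boundary is covered by their predecessors, so that $|R|=\tilde\chi(J)=\tilde\chi(A)$. Every nonempty set of triangles of $J$ disjoint from $R$ has an edge lying in exactly one of its members, namely a new edge of the last one. Let $A'$ be obtained from $A$ by removing the triangles whose subdivision contains a member of $R$. Every nonempty set of triangles of $A'$ also has an edge lying in exactly one of its members, since this is true of its subdivision. Hence $A'$ collapses to a connected graph. As $\tilde\chi(A')\geq\tilde\chi(A)-|R|=0$, this graph is a tree and exactly $\tilde\chi(A)$ triangles were removed. By Hachimori's theorem, $L$ is shellable.
\end{proof}

In the next result, a BRSC may be given by a boolean matrix or by its list of faces.

\begin{corollary}\label{hard}
Fix $d\geq3$. For pure simple BRSCs of dimension $d$:
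\begin{itemize}
\item[(i)] deciding shellability is NP-complete;
\item[(ii)] being homotopy Cohen-Macaulay is undecidable;
\item[(iii)] every finite set of primes occurs as the set of characteristics in which such a complex fails to be Cohen-Macaulay.
\end{itemize}
\end{corollary}

\begin{proof}
Taking cones preserves and reflects the three properties, and $c*J\up=(c*J)\up$. So it suffices to give constructions for $d=3$.

(i) The faces can be listed in polynomial time \cite[Theorem 7.3]{MRS}, so the problem is in NP. Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW} construct in polynomial time, from a 3-CNF formula, an admissible complex $A$ such that $\sd^2A$ is shellable if and only if the formula is satisfiable. Both the faces of $\cB(\sd^2A)$ and a matrix representing it can be computed in polynomial time. Now apply Theorem \ref{shell}(iii).

(ii), (iii) Every connected 2-complex can be effectively turned into an admissible one of the same homotopy type. Indeed, if $a$ and $b$ lie in different components of the link of $v$, add the triangles $vaz$ and $vbz$ with a new vertex $z$, and repeat. At the end all vertex links are connected, which forces purity. Thus (ii) follows from Theorem \ref{shell}(ii) and the undecidability of the triviality of finitely presented groups \cite{Ra}. For (iii), apply Theorem \ref{shell}(i) to a complex whose fundamental group is cyclic, of order the product of the given primes.
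\end{proof}

The {\em simplification} of a BRSC is obtained by deleting repeated columns from a representing matrix. If the simplification is shellable, so is the complex \cite[Proposition 4.2(x)]{MRS}. The converse holds in dimension 2 and was left open in general in \cite[Section 4]{MRS}. It fails in dimension 3.

\begin{example}\label{dunce}
Let $J$ be the triangulation of the dunce hat with facets
$$124,\,127,\,128,\,134,\,135,\,136,\,156,\,178,\,235,\,237,\,238,\,245,\,348,\,367,\,456,\,468,\,678.$$
Then $J^+$ is a simple BRSC with nine vertices which is Cohen-Macaulay and not shellable. It is the simplification of a shellable BRSC with ten vertices.
\end{example}

Indeed, $J\up$ contains all the 4-sets through the vertex 1, except $1457$, $1458$ and $1467$. We obtain a shelling of $J\up$ by listing the facets containing $12$ lexicographically, then the other facets containing 1, then $2457,2458,3467$, and then the rest. Now $J$ is contractible with connected vertex links, hence Cohen-Macaulay. It is not shellable, because $\tilde\chi(J)=0$ and no edge lies in just one triangle. So the first claim follows from Lemma \ref{transfer}.

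Repeat the column of the vertex 1, and call the new vertex 9. The resulting BRSC is $D'\cup g*J'$, where $D'$ and $J'$ arise from $J\up$ and $J$ by adding the face $X-1+9$ for each face $X\ni1$. The complex $D'$ is shellable by \cite[Proposition 4.2(x)]{MRS}, and
\begin{gather*}
127,\,128,\,178,\,237,\,238,\,367,\,678,\,369,\,359,\,569,\,235,\,245,\,456,\\
468,\,348,\,124,\,134,\,135,\,136,\,156,\,349,\,249,\,279,\,289,\,789
\end{gather*}
is a shelling of $J'$. So the second claim also follows from Lemma \ref{transfer}.

\medskip

It is asked in \cite[Section 3]{MRS3} whether $J\up$ is shellable whenever $J$ is, and \cite[Theorem 6.1]{MRS} asserts that $\cH$ is shellable whenever $\Ord(\Fl\cH)$ is. Both implications fail.

\begin{example}\label{strip}
Let $J$ be the complex on $V=\{1,\ldots,17\}$ with facets $\{i,i+1,i+2\}$, and let $\cH=J\up$. Then $J$ and $\Ord(\Fl\cH)$ are shellable, but the pure complex $\cH$ is not Cohen-Macaulay.
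\end{example}

Indeed, the link of $\{1,17\}$ in $\cH$ consists of the disjoint edges $\{2,3\}$ and $\{15,16\}$. Let $F\notin J$ be a flat, and take $a,b\in F$ with $|a-b|\geq3$. If $p$ differs by at least 3 from both $a$ and $b$, then $abp\notin\cH$ and so $p\in F$. There are at least seven such $p$, forming at most three intervals, so three of them are consecutive. Together with $a$ they form a facet of $\cH$ contained in $F$, whence $F=V$. Thus $\Fl\cH=J\cup\{V\}$ and $\Ord(\Fl\cH)=\sd J$. Both $J$ and $\sd J$ are triangulated discs, hence shellable.

\section{Open problems}

Our results do not decide whether $\Sigma\RP^2$ and $\Sigma\RP^3$ are homotopy equivalent to BRSCs, nor which Moore spaces $M(\Z/k,2)$ occur without additional spheres. Theorem \ref{copies} holds over every field, and it is natural to ask for an analogue of Theorem \ref{rigid} at odd primes. Finally, Theorem \ref{cones} and Corollary \ref{cor}(i) give a sufficient and a necessary condition for a space to be a wedge summand of a homotopy type containing infinitely many BRSCs. An exact criterion remains to be found.

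\end{document}
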